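# 3-choosability with defect 3 of locally planar graphs

Claude

*Autonomous unpublished manuscript*

**Keywords:** List colouring; Defective colouring; Edge-width

**Abstract.** We prove that every graph embedded in a fixed surface with large enough edge-width is 3-choosable with defect 3. On every surface of Euler genus at least 3, defect 2 is not enough, even for ordinary colouring.

## 1 Introduction

A *conflict* in a vertex colouring is an edge whose ends have the same colour. A colouring has *defect $d$* if every vertex is in at most $d$ conflicts.

Cowen, Cowen and Woodall [5] proved that planar graphs are 3-colourable with defect 2. They also showed that defect 1 is not enough, and that two colours are not enough for any fixed defect. Archdeacon [1] proved that three colours suffice on every surface, with a defect depending on the Euler genus $g$. Cowen, Goddard and Jesurum [6] reduced this defect to $O(\sqrt g)$, which complete graphs show to be the right order. Choi and Esperet [4] showed that two colour classes can keep defect 2 if the third is allowed defect $9g-4$.

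Given a list $L(v)$ of colours for each vertex $v$, an *$L$-colouring* gives each vertex a colour from its list. A graph is *$k$-choosable with defect $d$* if it has an $L$-colouring with defect $d$ whenever all lists have size $k$. Eaton and Hull [8] and Škrekovski [12] proved that planar graphs are 3-choosable with defect 2. For Euler genus $g$, Woodall [15] obtained defect $\max\{9,\,2+\sqrt{4g+6}\}$. See [14] for a survey.

The *edge-width* of an embedded graph is the length of a shortest non-contractible cycle. Graphs of large edge-width are called *locally planar*, and their colouring bounds often do not depend on the genus. They are 5-colourable (Thomassen [13]), 5-choosable (DeVos, Kawarabayashi and Mohar [7]) and 4-choosable with defect 2 (Han and Zhu [9]). This leaves the case of three colours, for which we know of no earlier result of this kind. What is the least $d(\Sigma)$ such that every graph embedded in a surface $\Sigma$ with large enough edge-width is 3-choosable with defect $d(\Sigma)$? In particular, does the planar value 2 persist?

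We answer both questions for every surface of Euler genus at least 3. A short count shows that the planar value does not persist (Theorem 1). Our main result is that $d(\Sigma)\le 3$ for all surfaces (Theorem 8). Hence $d(\Sigma)=3$ when $g\ge3$, and the value is the same for ordinary colouring. For the projective plane, the torus and the Klein bottle we only obtain $d(\Sigma)\in\{2,3\}$. Our bound on the edge-width is not explicit.

We colour shortest paths so that their neighbours lose few colours, delete them, and apply a planar theorem with short lists on one face. This technique was used for 5-choosability in [7] and by Campos and Havet [2]. With lists of size 3, a neighbour can afford to lose only one colour, so we must also control the conflicts that it has with the paths.

## 2 Triangulations plus a vertex in each face

All graphs are finite and simple.

**Theorem 1.** *Every surface of Euler genus $g\ge3$ has triangulations of arbitrarily large edge-width that are not 3-colourable with defect 2.*

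*Proof.* Let $T$ be a triangulation of the surface with large edge-width. If $T$ has $n$ vertices, then it has $f=2n+2g-4$ faces. Obtain $G$ by adding in each face a vertex adjacent to its three corners. A cycle through a new vertex can be shortened across its face, so $G$ and $T$ have the same edge-width.

Consider a 3-colouring of $G$. Let $s$ be the sum, over the vertices of $T$, of the number of conflicts containing them. Suppose that $m$ edges of $T$ are conflicts. They contribute $2m$ to $s$ and are incident with at most $2m$ faces of $T$. Every other face has three colours on its boundary, so its new vertex is in conflict with a vertex of $T$. Hence $s\ge f>2n$, and some vertex is in three conflicts. ∎

## 3 Locally planar graphs

### 3.1 Preliminaries

A graph embedded with edge-width at least $w$ is contained in a triangulation with edge-width at least $w$. To see this, add edges until every face is a disc bounded by a cycle, and subdivide each new edge $w$ times. In each face, draw $w$ nested copies of its boundary, triangulate the annuli between consecutive copies, and add a central vertex. A cycle shorter than $w$ either lies inside a face or projects to a homotopic closed walk that is no longer.

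**Theorem 2** (Robertson and Seymour [11]; see also [10])**.** *Let $H$ be a graph of maximum degree at most 3 embedded in a surface $\Sigma$ other than the sphere. Every triangulation of $\Sigma$ with large enough edge-width contains a subdivision of $H$, embedded as $H$ is up to a homeomorphism of $\Sigma$.*

The original statement concerns face-width and surface minors. In a triangulation, face-width equals edge-width, and for maximum degree 3 a surface minor gives a subdivision.

We also use the Hex Lemma: in a triangulated rectangle, a vertex set separating two opposite sides contains a path joining the other two.

Let $J$ be a graph embedded in a closed disc and meeting its boundary in two vertices $a$ and $b$. A common neighbour $z$ of $a$ and $b$ is *extreme* if one side of the path $azb$ contains no vertex. The next lemma is a form of the planar argument of Škrekovski [12] and of Chappell and Hartman [3]. We prove it in the form we need.

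**Lemma 3.** *If $|L(v)|\ge 3-|N(v)\cap\{a,b\}|$ for every $v\ne a,b$, then $J-\{a,b\}$ has an $L$-colouring with defect 2 in which every extreme vertex is in at most one conflict.*

*Proof.* We use induction on $|V(J)|$, the case of two vertices being trivial. Delete the edge $ab$ if it exists. Adding edges at $a$ or $b$ preserves the hypothesis, so we may assume that $a$ and $b$ have a common neighbour.

Suppose that some common neighbour $z$ is not extreme. Fix its colour and apply induction to both sides of $azb$. The vertex $z$ is extreme in each, so it is in at most two conflicts, and we are done.

Otherwise, let $x$ be a common neighbour. Order the neighbours of $a$ around $a$, starting from the empty side of $axb$. Then $x$ comes first, and another common neighbour $y$, if there is one, comes last. Pick $\alpha\in L(x)$. Let $X$ be the component containing $x$ of the subgraph induced by $\{v\in N(a):\alpha\in L(v)\}$. Let $z$ be the last vertex of $X$ in our order, and let $P$ be a shortest path from $x$ to $z$ in $X$.

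Colour $P$ with $\alpha$ and remove $\alpha$ from the lists of its neighbours. Let $\Delta$ be the closed disc bounded by $P$ and the edges $ax$ and $az$. If $x=z$, it is just the edge $ax$.

Colour the vertices inside $\Delta$ by induction, with $P$ contracted to play the role of $b$. Colour the vertices outside $\Delta$ by induction, with $\Delta$ contracted to play the role of $a$. The hypothesis holds for the second graph: a vertex outside $\Delta$ adjacent to both $a$ and $P$ comes after $z$, so it is not in $X$ and its list did not contain $\alpha$.

The only conflicts at vertices of $P$ are the edges of $P$, and $x$ is an end of $P$. The vertex $y$ either equals $z$ or is extreme in the second graph. ∎

Joining $a$ to all vertices of the outer face gives the following known consequence.

**Corollary 4.** *A plane graph with lists of size at least 2 on its outer face and at least 3 elsewhere has an $L$-colouring with defect 2.*

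We shall also use Lemma 3 as follows. Let $C$ be a coloured cycle bounding a disc whose inner vertices have lists of size 3. Suppose that $C$ consists of two disjoint monochromatic paths $A$ and $A'$, and at most one further vertex in each gap between them. Contract $A$ to $a$ and $A'$ to $b$. Remove the colour of each path from the lists of its neighbours inside $C$, and give each further vertex its colour as its list.

Lemma 3 then colours the inner vertices. Each of them is in at most two conflicts, none with $A\cup A'$. In the disc, each further vertex is in at most one conflict whose other end is outside $A\cup A'$. We call this *filling $C$ from $A$ and $A'$*.

### 3.2 Caps, pockets and tame paths

Let $P$ be an induced path in an embedded graph, with sides called left and right, and let $W$ be a set of vertices not on $P$. If a vertex $u\notin V(P)\cup W$ has at least two neighbours on $P$, its *span* is the subpath of $P$ from its first to its last neighbour.

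**Definition 5.** The path $P$ is *tame outside $W$* if every such vertex $u$ satisfies the following.

- The cycle formed by $u$ and its span bounds a disc $\Delta(u)$. This disc contains all edges from $u$ to $P$, and its interior avoids $P$ and $W$.
- The span has length 1 if $\Delta(u)$ is on the left of $P$, and length at most 2 if it is on the right.

Two such discs are nested or have disjoint interiors. If $\Delta(u)$ is maximal, then $u$ is a *cap*, and the vertices inside $\Delta(u)$ form its *pocket*. Each edge of $P$ is in the span of at most one cap on each side.

In the next two lemmas, $P$ is tame outside $W$ and has an arbitrary colouring $\varphi$. The vertices in pockets have lists of size 3.

**Lemma 6.** *Let $u$ be a cap with span $Q$. We can assign each bichromatic edge of $Q$ to one of its ends, and forbid $u$ one colour used on $Q$, so that the following holds. Whatever other colour $u$ receives, its pocket can be coloured so that:*

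- *(a) each vertex of the pocket is in at most two conflicts;*
- *(b) $u$ is in at most one conflict with $Q$ and the pocket;*
- *(c) each vertex of $Q$ has at most as many conflicts with $u$ and the pocket as there are edges assigned to it.*

*If $Q$ has length 1, the assignment may be prescribed, and the conflict in (b) can only occur when the colour of $u$ is used on $Q$.*

*Proof.* We fill the boundary of $\Delta(u)$, distinguishing three cases.

1. If $Q$ is monochromatic, forbid its colour and fill from $Q$ and $\{u\}$.

2. Suppose that $Q$ has exactly one bichromatic edge. Then $Q$ has an end $t$ such that $Q-t$ is monochromatic, and either end will do if $Q$ has length 1. Assign the edge to $t$ and forbid the colour of $Q-t$. If $\varphi(u)=\varphi(t)$, fill from $\{u,t\}$ and $Q-t$; the only conflict to be counted is $ut$. Otherwise fill from $\{u\}$ and $Q-t$; then $t$ gets at most one conflict and $u$ gets none.

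3. Suppose that $Q=tt't''$ has two bichromatic edges. Assign them to $t$ and $t'$, and forbid $\varphi(t'')$. If $\varphi(u)=\varphi(t)$, fill from $\{u,t\}$ and $\{t''\}$. Then $ut$ is a conflict, $ut'$ is not, and $t'$ gets at most one conflict in the pocket. Otherwise fill from $\{t\}$ and $\{t''\}$. Then each of $u$ and $t'$ gets at most one conflict, including the possible edge $ut'$. ∎

**Lemma 7.** *We can forbid one colour to each cap so that, whatever other colours the caps receive, the pockets can be coloured as in Lemma 6 and each vertex $p$ of $P$ has at most $\deg_P(p)$ conflicts with $P$, the caps and the pockets.*

*Proof.* Apply Lemma 6 to the right caps first. The spans of the left caps have length 1. So on the left we can assign each bichromatic edge to an end to which it was not assigned on the right. Now every edge of $P$, monochromatic or not, accounts for at most one conflict at each of its ends. ∎

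### 3.3 Main theorem

**Theorem 8.** *For every surface $\Sigma$ there is an integer $w$ such that every graph embedded in $\Sigma$ with edge-width at least $w$ is 3-choosable with defect 3.*

*Proof.* By Corollary 4, we may assume that the Euler genus $g$ is positive. Set $N=24g$. The surface is obtained from a closed disc $D$ by attaching $g$ disjoint bands and then gluing a disc along the single boundary curve. Let $H$ be an embedded graph of maximum degree 3 consisting of:

- disjoint nested cycles $R_1,\dots,R_{2N+5}$ in $D$, called *rings*, the last of which bounds $D$;
- $2N+10$ disjoint paths from the first ring to the last, called *spokes*, each meeting every ring in a subpath;
- twelve disjoint parallel paths along each band, whose $N$ ends, called *terminals*, are ends of distinct spokes.

By Section 3.1, it suffices to colour a triangulation $G$ containing a subdivision of $H$. We keep the same names for the parts of this subdivision. Let $L$ assign lists of size 3.

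We first delete a path $P_0$ to open a face, one side of which has no conflict with the deleted vertices. We then cut through each band along a path that starts and ends on that side.

Let $\Gamma=q_0\cdots q_r$ be a shortest path from the first ring to the last in the annulus between them. Whenever a vertex is joined to $q_{i-1}$ and $q_{i+1}$ on the left of $\Gamma$, use it to replace $q_i$. This process ends: in the universal cover of the annulus, it keeps the ends and the length of the path and moves it strictly to the left.

Cutting the annulus along $\Gamma$ gives a triangulated rectangle $\Pi$. Its *bottom* is the first ring and its *top* is the last. Its other sides are a copy $\Gamma'$ of $\Gamma$, which carries the edges on the left of $\Gamma$, and a second copy $\Gamma''$. Let $P_0=q_2\cdots q_{N+3}$.

**Claim 8.1.** *The distance in $\Pi$ between $\Gamma'$ and $\Gamma''$ is at least $N+5$, and $P_0$ is tame outside the empty set.*

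*Proof.* Consider a path of length $k$ from $q_i$ on $\Gamma'$ to $q_j$ on $\Gamma''$. Since $\Gamma$ is shortest, $|i-j|\le k$. So the path extends to a closed walk of length at most $2k$ that winds once around the annulus. This walk meets all spokes, so $k\ge N+5$.

In particular, no vertex is joined to $P_0$ from both sides. The discs of Definition 5 therefore exist in $\Pi$. Spans have length at most 2 because $\Gamma$ is shortest, and length 1 on the left because no replacement is possible. ∎

We colour $P_0$ in order, starting with any colour of $L(q_2)$. Suppose that $q_i$ is coloured, and let $u$ be the left cap with span $q_iq_{i+1}$. Let $L_1(u)$ consist of two colours of $L(u)$ other than $\varphi(q_i)$, and choose $\varphi(q_{i+1})\in L(q_{i+1})\setminus L_1(u)$.

Obtain $G_1$ from $G$ by deleting $P_0$ and its pockets. For a right cap, let $L_1$ consist of two colours of its list that are not forbidden by Lemma 7. Every other neighbour of $P_0$ in $G_1$ that is not a cap has just one neighbour on $P_0$, and keeps two colours different from the colour of that neighbour. All remaining vertices keep their lists.

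Since $G$ is a triangulation, the left neighbours of $P_0$ in $G_1$ form a path $B$, and the right neighbours form a path $B'$. Together with $q_1$ and $q_{N+4}$, they form a cycle bounding a face $F$ of $G_1$.

By Lemma 7, every $L_1$-colouring of $G_1$ extends to $G$ with each deleted vertex in at most two conflicts. The only vertices of $G_1$ that gain a conflict are right caps, and each gains at most one. **It therefore suffices to find an $L_1$-colouring of $G_1$ with defect 3 in which each vertex of $B'$ is in at most two conflicts.**

The vertices of $\partial F$ are within distance $N+4$ of $R_1$. So $F$ and its boundary lie strictly inside the $N$ rings $R_{N+6},\dots,R_{2N+5}$, which we call *outer*.

**Claim 8.2.** *In the part of $G_1$ contained in $D$, there are $N$ disjoint paths from $B$ to the terminals, each meeting $\partial F$ only in its first vertex.*

*Proof.* By Menger's Theorem, it suffices to show that for every set $Y$ of fewer than $N$ vertices, some path in this part of $G_1$ joins $B$ to a terminal and avoids both $Y$ and $\partial F-B$.

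By the Hex Lemma, for $3\le i\le N+2$, the vertices of $\Pi$ at distance $i$ from the bottom contain a path $X_i$ from $\Gamma'$ to $\Gamma''$. It starts at $q_i$. Similarly, by Claim 8.1, for $2\le j\le N+1$, the vertices at distance $j$ from $\Gamma'$ contain a path $V_j$ from the bottom to the top. The path $V_j$ has no vertex on or adjacent to $\Gamma$, so it avoids the closure of $F$.

The set $Y$ misses some $X_i$, some $V_j$ and some outer ring. It also misses the part of some spoke between $R_{N+6}$ and a terminal.

Follow $X_i$ from $q_i$ until it first meets $V_j$, and let $v$ be the last vertex of $\partial F$ encountered. Then $v\notin B'$, because $V_j$ separates $B'$ from $\Gamma'$ in $\Pi$. Also $v\ne q_1,q_{N+4}$, because $v$ is at distance $i$ from the bottom. Hence $v\in B$. From $v$ we reach a terminal along $X_i$, $V_j$, the outer ring and the spoke. ∎

These $N$ paths divide the annulus $D\setminus F$ into sectors, one of which contains $\partial F-B$. They extend the paths in the bands to paths with both ends on $B$. In each band, choose six consecutive paths $Q_1,\dots,Q_6$ such that the exceptional sector does not lie between two of them.

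The paths $Q_1$ and $Q_6$ and two subpaths of $B$ bound a closed rectangle, which we call a *strip*. The two subpaths are its *ends*. The $g$ strips are pairwise disjoint and meet $\partial F$ only in their ends. A path in a strip from one end to the other crosses all outer rings, so it has length at least $N$.

We now treat one strip; all changes will be confined to it. By taking shortcuts, we may assume that $Q_2$ and $Q_5$ are induced. Let $C$ be the closed rectangle between them, and let $W$ be the set of their inner vertices.

Let $P^+$ be a shortest path in $C-W$ joining the two ends of $C$. Such a path exists because $Q_3$ is a candidate. Subject to this, choose $P^+$ with the fewest faces between it and $Q_2$, and call that side the left.

Delete the first vertex of $P^+$ if its second vertex has at least two neighbours in $B$, and do the same at the other end. Let $P$ be the resulting path, with first vertex $e$ and last vertex $e'$. By the minimality of $P^+$, no inner vertex of $P$ has a neighbour in $B-P$.

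**Claim 8.3.** *In $G_1$, the path $P$ is tame outside $W$. Moreover, each vertex $p$ of $P$ has at most one neighbour in $W$ that is adjacent to an earlier vertex of $P$.*

*Proof.* The path $P$ is induced. Let $u\notin V(P)\cup W$ have two neighbours on $P$. They are not both ends of $P$, since the ends of the strip are far apart. So $u$ is adjacent to an inner vertex of $P$. Hence $u\notin B$, and $u$ lies in the interior of $C$, on one side of $P^+$.

The disc $\Delta(u)$ lies in $C$. Its interior avoids $W$ and $B$, since these meet $C$ only in its boundary. The span of $u$ has length at most 2 because $P^+$ is shortest. A left span of length 2 would give a shortest path with fewer faces on its left.

For the second statement, all edges between $W$ and $P$ lie in $C$, because $Q_2$ and $Q_5$ are induced. No vertex of $P$ is adjacent to both $Q_2$ and $Q_5$, since $Q_3$ and $Q_4$ lie between them. So suppose that $p$ has two neighbours $z$ and $z'$ in $W$, both on $Q_2$ say, with $z$ nearer to the starting end. An edge from $z'$ to an earlier vertex of $P$ would cross the edge $zp$. ∎

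We write $z(p)$ for the neighbour given by Claim 8.3, if it exists.

Let $u$ and $u'$ be the first and last vertices of $B$ adjacent to $e$. They are distinct and lie on the same end of the strip. The *end region* of $e$ is the closed region bounded by the path $ueu'$ and the subpath of $B$ from $u$ to $u'$. If $e\notin B$, it is a disc. If $e\in B$, it consists of two discs meeting at $e$, each possibly reduced to an edge. It contains no vertex of $W$ or of $P-e$, since these are joined to the other end of the strip by paths avoiding its boundary.

If $e\in B$, choose $\varphi(e)\in L_1(e)$. Otherwise choose $\varphi(e)\in L(e)\setminus L_1(u)$. Define the end region and the colour of $e'$ in the same way.

**Claim 8.4.** *Whatever colours $u$ and $u'$ receive from their lists, the end region can be $L_1$-coloured so that, within it, $u$ and $u'$ are each in at most one conflict and every other vertex is in at most two.*

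*Proof.* Let $A$ consist of $e$ and those of $u,u'$ that have colour $\varphi(e)$. The only edges of the region within $A$ are incident with $e$. Indeed, if the region contains the edge $uu'$, then $e\notin B$, and so $u\notin A$.

Contract $A$ to a vertex $a$, and remove $\varphi(e)$ from the lists of its uncoloured neighbours in the region. Add a vertex $b$ in $F$, adjacent to the vertices of $B-A$ in the region. Give each of $u,u'$ that is not in $A$ its colour as its list. Each such vertex is an extreme common neighbour of $a$ and $b$.

Vertices of $B$ had lists of size 2 and the others had lists of size 3, so Lemma 3 applies. The only conflicts at vertices of $A$ are among the edges $eu$ and $eu'$, and the claim follows. ∎

We now colour the inner vertices of $P$ in order, and give each neighbour $z\in W$ of $P$ a list $L_2(z)\subset L(z)$ of size 2.

- If $z$ is adjacent to $e'$, then $L_2(z)$ avoids $\varphi(e')$. Otherwise it avoids the colour of the first neighbour of $z$ on $P$.
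- When we reach an inner vertex $p$ for which $z(p)$ exists, the list $L_2(z(p))$ is already defined, and we choose $\varphi(p)\in L(p)\setminus L_2(z(p))$. Otherwise we choose any colour of $L(p)$.

As a result, at most one edge between $W$ and $P$ can become a conflict. It joins $z(e')$ to its first neighbour on $P$, which is an inner vertex of $P$.

Delete $P$, its pockets, and all vertices and edges of the two end regions other than their vertices $u$ and $u'$. Each cap keeps two colours not forbidden by Lemma 7. Every other remaining neighbour of $P$ outside $W\cup B$ has a single neighbour on $P$, and keeps two colours different from the colour of that neighbour. All other lists are unchanged. Let $G_2$ and $L_2$ be the graph and the lists obtained after treating all strips.

**Claim 8.5.** *The graph $G_2$ has an $L_2$-colouring with defect 2.*

*Proof.* In each strip, there is a curve avoiding $G_2$ that goes from $F$ to $e$, through the end region if $e\notin B$, then along $P$ to $e'$, and back to $F$ in the same way. Extend these curves to a small closed disc in $F$. One curve runs through each band, so the complement of the curves and this disc is an open disc containing $G_2$.

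A vertex with a list of size 2 lies on $\partial F$ or is joined to one of the curves by a deleted edge. So it is on the outer face of this plane embedding, and Corollary 4 applies. ∎

Extend this colouring to $G_1$ by Lemma 7 and Claim 8.4. It remains to count the conflicts in $G_1$.

- A vertex in a pocket, or a deleted vertex of an end region other than $e$ and $e'$, is in at most two conflicts.
- An inner vertex of a path $P$ is in at most two conflicts by Lemma 7, and in at most one more with $W$.
- An end of $P$ is in at most one conflict by Lemma 7, and in at most two more in its end region.
- A vertex of $G_2$ is in at most two conflicts in $G_2$. It has a further conflict only if it is a cap of some $P$, a vertex $z(e')$, or one of the vertices $u,u'$ of an end region. These roles exclude one another, and each gives at most one conflict.

So the colouring has defect 3. The vertices of $B'$ belong to $G_2$ and lie in no strip, so each is in at most two conflicts, as required. ∎
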